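# The Power of Two Choices with Stale Load Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jobs reach $n$ parallel unit-rate servers as a Poisson stream of rate $n\lambda$. Their sizes are phase-type with mean one and variance $\sigma^2$, and they are dispatched using queue lengths that are up to $T$ time units old. Mitzenmacher asked in 1997 how useful such information is. We answer this question. For all $n\ge2$, $\lambda\in[1/2,1)$ and $T\ge1$, we find the smallest mean response time of any dispatching scheme up to a constant factor. Put $\delta=1-\lambda$ and $\ell=\log(e/(\delta^2T))$. When $1\ll\ell\ll T$, we show that the optimum equals
$$(1+o(1))\Big(\frac{1+\sigma^2}{2n\delta}+\sqrt{vT\ell}\Big)$$
uniformly in $n$. Here $v=\sigma^2$ if dispatching decisions can be coordinated, and $v=1+\sigma^2$ if jobs choose independently. The formula holds both for periodic updates and for a constant delay. It is attained by a two-choice rule that makes comparison errors on purpose. In contrast, the error-free power-of-two scheme with periodic updates has, at high load, mean response time of order $1/(n\delta)+T+\log(1/\delta)$.

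## 1 Introduction

A dispatcher in front of a server farm has to place every job at the moment it arrives. The power-of-$d$ (Po$d$) scheme does so by sampling $d$ servers and picking the shortest queue. In a large system with load $\lambda$ near one, two samples reduce the mean response time from order $1/(1-\lambda)$ to order $\log(1/(1-\lambda))$ [1, 2]. This conclusion rests on knowing the current queue lengths. Real reports are sent infrequently and take time to arrive.

Mitzenmacher [3] asked how queue lengths that are $T$ time units old should be used. He observed that acting on them greedily sends herds of jobs to the same servers. The problem was raised again in the survey [4] and was posed as an open problem by Lipshutz [5]. Bhambay, Mukhopadhyay and Vasantam [6] modelled outdated information by errors in the Po2 comparison, and left the analysis of actual delays open. To our knowledge, neither the response time of Po2 nor the best achievable response time has been known as a function of $n$, $\lambda$ and $T$, even up to constants.

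**Our Contributions**: We determine both quantities. Write $\delta=1-\lambda$. The optimal response time has three regimes.

- For $1\le T\lesssim\log(1/\delta)$, the Po$d$ scheme with a suitable $d$ is optimal up to a constant factor.
- For $\log(1/\delta)\lesssim T\le\delta^{-2}$, the unavoidable cost of staleness has order $\sqrt{T\log(e/(\delta^2T))}$. With periodic updates, every Po$d$ scheme pays at least order $T$.
- For $T\ge\delta^{-2}$, no scheme beats random dispatching by more than a constant factor.

In the middle regime, comparison errors are the remedy for staleness. The load-independent errors of [6], made with the right probability, give the optimal order. Suitable load-dependent errors give the optimal leading constant, which we compute. The lower bounds allow unlimited memory and access to all servers. All results hold for finite systems and for every phase-type job size distribution.

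We use no mean-field limit. One technical contribution is a pair of moment inequalities that controls the imbalance between servers even when an adversary chooses the ages of the reports. A second is a contraction estimate showing that two samples per job can cancel almost all of the observed imbalance within one update period.

### 1.1 Related Works

Mitzenmacher [3] used differential equations and simulation. He and Dahlin [7] proposed spreading arrivals so as to level the queues over an update period. Our linear rule implements this idea with two samples. Kuri and Kumar [8] found the optimal policy for two discrete-time queues with a one-step delay. Atar and Lipshutz [9] proved a diffusion limit for routing by estimated queue lengths, and we also use such estimates under a constant delay. Fluid limits with sparse updates appear in [10]. Heavy-traffic optimality with outdated information is proved in [11, 12], in regimes where the cost of staleness is negligible compared with $1/(n\delta)$.

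Two works are closest to ours. He, Yang and Yu [13] showed, for a fixed number of remote queues, that steering only a small fraction of the jobs mitigates oscillations and preserves resource pooling. Los and Sauerwald [14] studied balls allocated to $n$ bins in batches of size $b\in[2n\log n,n^3]$. They proved that the $(1+\beta)$ process [15] attains the optimal gap $\Theta(\sqrt{(b/n)\log n})$, whereas two choices give $\Theta(b/n)$. Their paper [16] treats adversarial noise and delay in the same static setting. The idea that weaker feedback yields a square root thus predates our work. These papers do not determine the optimal response time in the regimes considered here, where staleness can be the dominant cost.

Our lower bound is a safety-stock argument of the kind familiar from lost-sales inventory models with lead times (see [17] for that literature). The passage from idleness to response time follows the drift method [18] and the work decomposition law [19].

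## 2 System Model

There are $n\ge2$ unit-rate FCFS servers with infinite buffers. The system is empty up to time $0$, after which jobs arrive as a Poisson process of rate $n\lambda$. We assume $1/2\le\lambda<1$, since random dispatching has bounded response time at lighter loads. Job sizes are i.i.d. phase-type with mean $1$ and variance $\sigma^2$, and they are hidden from the dispatcher. The letters $c$ and $C$ denote positive constants that depend only on the job size distribution.

Let $Q_i(t)$ be the number of jobs at server $i$. For a vector $y$ write $\bar y=\frac1n\sum_iy_i$, and for a process $Y$ write $\langle Y\rangle_t=\frac1t\int_0^t\mathbb EY(s)\,ds$. In accordance with Little's law, the mean response time is defined as
$$R=\lambda^{-1}\limsup_{t\to\infty}\langle\bar Q\rangle_t .$$

### 2.1 Information Models

Under *periodic updates*, the vector $Q(kT)$ is posted during the period $(kT,(k+1)T]$. Under *constant delay*, $Q(t-T)$ becomes known at time $t$.

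Our lower bounds hold for a class that contains both models. Let $\mathcal F_t$ be the history of arrivals, coin tosses, decisions and service phases up to time $t$. A scheme is *$T$-stale* if its decisions in $(kT,(k+1)T]$ depend only on $\mathcal F_{kT}$, the arrival times so far, and coin tosses. It is *uncoordinated* if, in addition, the jobs of that period choose their servers independently, with probabilities determined by $\mathcal F_{kT}$ and the clock. Uncoordinated schemes describe many dispatchers reading a common bulletin board.

Some of our upper bounds hold with *adversarial reports*. Here a job arriving at time $t$ is shown, for each sampled server, any value that its queue length took during $[t-T,t)$. The adversary knows the past and the sample. Both models above are special cases.

### 2.2 Load-Independent Errors

In the **Po$d$-$\beta$ scheme**, a job samples $d\ge2$ servers uniformly with replacement. With probability $\beta$ it joins the one with the smallest report, with ties going to the smallest index. Otherwise it joins the first sample. For $d=2$ this is the Po2-$\epsilon$ scheme of [6] with $\epsilon=(1-\beta)/2$, apart from the sampling convention.

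### 2.3 Load-Dependent Errors

The **Po2-Lin scheme** cuts time into slots of length $\tau$ and holds an estimate $q_i\ge0$ of each queue fixed during a slot. A job samples servers $i,j$ uniformly with replacement. It joins the one with the *larger* estimate with probability $\frac12(1-|q_i-q_j|/\tau)^+$, and ties are broken by a fair coin. Server $i$ therefore receives jobs at rate
$$a_i=\lambda\Big(1-\frac1{n\tau}\sum_j\chi(q_i-q_j)\Big),\qquad \chi(y)=\max(-\tau,\min(y,\tau)).\tag{1}$$

- Under periodic updates, $\tau=T$ and $q_i$ is the posted queue length.
- Under constant delay, $\tau=T/K$ for an integer $K$. For the slot starting at $t$, the estimate $q_i$ is the content at time $t$ of a fluid queue. This queue starts from $Q_i(t-T)$ at time $t-T$, is fed at the rates $a_i$ of the intervening slots, and drains at unit rate. Rates before time $0$ are zero.

The *coordinated* version uses the same rates without randomness. Of the first $k$ jobs in a slot, it sends to server $i$ a number within $1$ of $ka_i/(n\lambda)$, for all $i$ and $k$. Such an assignment exists for every probability vector, by a theorem of Tijdeman [20].

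### 2.4 System State and Notations

Let $I(t)$ be the fraction of idle servers, $W_i(t)$ the workload at server $i$, and $Z_i(t)=\mathbb E[W_i(t)\mid\mathcal F_t]$. Thus $Z_i$ is the number of waiting jobs plus the mean residual service time in the current phase. It vanishes exactly when the server is idle.

Fix a constant $\Delta\ge1$ that bounds $|Z_i-Q_i|$, the jumps of $Z_i$, and the rate of leaving any phase. In particular $Z_i\le CQ_i$. An arrival raises $Z_i$ by at least $1/\Delta$, and by $1$ on average. We write $\mathcal L$ for the drift. If server $i$ receives jobs at rate $a_i$, then
$$\mathcal LZ_i=a_i-1+\mathbf 1\{Z_i=0\}.\tag{2}$$

For a given time interval, let $D_i(s)$ count the completions during the first $s$ units of busy time of server $i$ in that interval. Beyond the total busy time in the interval, we continue $D_i$ with an independent run of the phase process. Given the past, the $D_i$ are independent delayed renewal processes. They are also independent of any routing that is decided without observing service in the interval.

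We use four standard facts.

**(E1)** If $Y\ge0$ and $\mathbb Ee^{\theta Y}\le e^L$, then the $L^p$ norm of $Y$ is at most $(L+p)/\theta$. This follows from $y^p\le(p/e)^pe^y$. In particular, a counting variable with compensator at most $\mu$ has $L^p$ norm at most $2p/\log(1+p/\mu)\le2(\mu+p)$.

**(E2)** Let $\xi$ be a compensated jump martingale with $\xi(0)=0$ and jumps bounded by $C$. Suppose its number of jumps in an interval has compensator at most $\mu$. The exponential supermartingale and Doob's inequality give $\mathbb Ee^{\theta\sup|\xi|}\le Ce^{C\theta^2\mu}$ for $0<\theta\le1$. Hence $\sup|\xi|$ has $L^p$ norm at most $C(\sqrt{p\mu}+p)$.

**(E3)** The process $D_i(s)-s$ stays within a constant of such a martingale, with $\mu=\Delta s$, so (E2) applies to it. Moreover, uniformly in the initial phase and in $|\theta|\le1$,
$$\log\mathbb Ee^{\theta(D_i(s)-s)}=\tfrac12\sigma^2\theta^2s+O(1+|\theta|^3s).\tag{3}$$
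This is the Perron–Frobenius expansion for a finite Markov additive process [21, Ch. XI]. The Perron root $\kappa$ solves $e^\theta\mathbb Ee^{-\kappa S}=1$, where $S$ is a job size. Taking $\theta=\pm(1+s)^{-1/2}$ gives $\mathbb E(D_i(s)-s)^2\le C(1+s)$.

**(E4)** The Skorokhod reflection of a path $f$ with $f(0)\ge0$ is $f(s)+U(s)$, with regulator $U(s)=\sup_{r\le s}f(r)^-$. Reflection does not increase the oscillation on an interval. Adding a path $w$ with $w(0)=0$ to $f$ changes the regulator by at most $\sup|w|$, and changes the reflected path by at most the oscillation of $w$.

## 3 Main Results and Insights

Define
$$\Pi=\frac{1+\sigma^2}{2n\delta},\qquad \ell=\log\frac e{\delta^2T},\qquad
\Psi=\begin{cases}\ell/\log(e\ell/T),&1\le T\le\ell,\\ \sqrt{T\ell},&\ell\le T\le\delta^{-2},\\ 1/\delta,&T\ge\delta^{-2}.\end{cases}$$
The term $\Pi$ is the heavy-traffic delay of a single pooled server. The first theorem identifies $\Psi$ as the cost of staleness.

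**Theorem 1 (Optimal Order).** *Let $n\ge2$, $\lambda\in[1/2,1)$ and $T\ge1$.*

*(i) Every $T$-stale scheme has $R\ge c(\Pi+\Psi)$.*

*(ii) There are $d$ and $\beta$ such that the Po$d$-$\beta$ scheme has $R\le C(\Pi+\Psi)$, even with adversarial reports. One can take $\beta=1$ in the first range of $T$, then $d=2$ and $\beta=\sqrt{\ell/T}$ in the second, and $\beta=0$ in the third.*

Away from the ends of the middle range, we obtain the exact constant.

**Theorem 2 (Exact Asymptotics).** *Let $n$, $\lambda$ and $T$ vary in any way such that $\ell\to\infty$ and $\ell/T\to0$.*

*(i) (Coordinated Dispatching): Every $T$-stale scheme has*
$$R\ge(1-o(1))\big(\Pi+\sqrt{\sigma^2T\ell}\big).$$

*(ii) (Uncoordinated Dispatching): Every uncoordinated scheme has*
$$R\ge(1-o(1))\big(\Pi+\sqrt{(1+\sigma^2)T\ell}\big).$$

*(iii) (Optimality): Po2-Lin attains the bound in (ii), and its coordinated version attains the bound in (i), up to a factor $1+o(1)$. This holds under periodic updates, and under constant delay with $K=\lfloor\min(\ell,T/\ell)^{1/2}\rfloor$.*

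We write $\psi=\sqrt{vT\ell}$, with $v=\sigma^2$ in case (i) and $v=1+\sigma^2$ in case (ii). This formula has a simple explanation. Over a time $T$, each queue accumulates unseen noise of variance $vT$. A queue held near level $x$ therefore idles for roughly $\sqrt T e^{-x^2/(2vT)}$ time units per period. Stability allows only $\delta T$, and equating the two gives $x\approx\psi$.

Thus jobs that choose independently gain nothing, to first order, from reading all $n$ reports instead of two. Under periodic updates, the optimal rule needs to know only $T$. For exponential job sizes, coordination reduces the cost of staleness by a factor of exactly $\sqrt2$.

The last theorem describes the effect of delay on the schemes of [1, 2] and on the Po2-$\epsilon$ scheme of [6].

**Theorem 3 (Po$d$-$\beta$).** *Let $T>0$ and $d\ge2$.*

*(i) If $\delta\le\beta\le1$, then, with adversarial reports,*
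$$R\le\Pi+Cd^6\Big(\beta T+\frac1\beta\log\frac{e\beta}\delta\Big).$$

*(ii) If $4\delta\le\beta\le1$, then, with periodic updates,*
$$R\ge c\Big(\Pi+\beta T+\frac1{\beta d}\log\frac{e\beta}\delta\Big).$$

For fixed $d$ the two bounds match. In particular, for $\lambda\ge3/4$, ordinary Po2 with periodic updates has response time of order $\Pi+T+\log(1/\delta)$. In a large system it keeps its logarithmic response time exactly when $T=O(\log(1/\delta))$. It is worse than random dispatching once $T\ge C/\delta$. With deliberate errors, two choices remain useful until $T$ is of order $\delta^{-2}$.

## 4 Idleness and Lower Bounds

### 4.1 Workload and Idleness

**Lemma 4.** *(i) Every scheme satisfies $\langle\bar Z\rangle_t\le\lambda\Pi+\langle I\bar Z\rangle_t/\delta$.*

*(ii) If $R<\infty$, then $\langle I\rangle_t\to\delta$, and for every $M\ge0$,*
$$\liminf_t\langle\bar Z\rangle_t\ge(M+\lambda\Pi)\liminf_t\langle\mathbf 1\{\bar W\ge M\}\rangle_t .$$

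*Proof.* The process $\bar W$ jumps by $S/n$ at rate $n\lambda$ and decreases at rate $1-I$. The drift of $\bar W^2/2$ is therefore $(I-\delta)\bar W+\lambda\delta\Pi$. Its time average is nonnegative because the system starts empty. Conditioning on the history replaces $\bar W$ by $\bar Z$ and gives (i).

Suppose $R<\infty$. The function $\mathbb E\bar W(t)=t(\langle I\rangle_t-\delta)$ is nonnegative and $1$-Lipschitz, and its time averages are bounded. It is therefore $O(\sqrt t)$, so $\langle I\rangle_t\to\delta$.

Now let $F(0)=0$ and $F'(w)=\min((w-M)^+,2L)$. By convexity, the drift of $F(\bar W)$ is at least
$$-\delta(\bar W-M)^++\frac\lambda{2n}\mathbb E[S^2;S\le L]\,\mathbf 1\{M\le\bar W\le M+L\}.$$
The time average of this drift is $\mathbb EF(\bar W(t))/t$, which tends to $0$. Let $t\to\infty$ and then $L\to\infty$, using Markov's inequality for the event $\bar W>M+L$. We get
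$$\liminf_t\langle(\bar W-M)^+\rangle_t\ge\lambda\Pi\liminf_t\langle\mathbf 1\{\bar W\ge M\}\rangle_t.$$
Since $\bar W\ge(\bar W-M)^++M\mathbf 1\{\bar W\ge M\}$, part (ii) follows. ∎

Taking $M=0$ shows that every scheme has $R\ge c\Pi$. Also $R\ge1$, because $\bar Q\ge1-I$.

The next lemma shows that short queues force idleness. Fix a period of a $T$-stale scheme with $T\ge1$. Let $q$ be the queue-length vector at its start and $U_i$ the idle time of server $i$ during it. Expectations in the lemma are conditional on the history at the start of the period.

**Lemma 5.** *(i) If $x\ge\sqrt T$ and $\bar q\le x$, then $\mathbb E\bar U\ge\sqrt T\exp(-Cx\log(1+x/T))$.*

*(ii) In either case of Theorem 2, fix $\gamma\in(0,1)$. If $\bar q\le\gamma^2\psi$, then $\mathbb E\bar U\ge\sqrt T\exp(-(\gamma^2+o(1))\ell/2)$, uniformly over schemes and histories.*

*Proof.* Let $A_i$ be the number of arrivals to server $i$ in the period. It is independent of $D_i$. In the uncoordinated case of (ii), $A_i$ is Poisson and we put $\alpha_i=\mathbb EA_i$. In the other cases we put $\alpha_i=A_i$. Let $y_i=q_i+\alpha_i-T$, so that $\mathbb E\bar y\le\bar q$.

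Given $\alpha_i$, the expected work available to server $i$ is at most $q_i+\Delta+\alpha_i$. Hence $\mathbb EU_i\ge\mathbb Ey_i^--\Delta$. If $\mathbb E\overline{y^-}\ge\Delta+\sqrt T$, both claims follow. We may therefore assume
$$\mathbb E\overline{y^-}\le C\sqrt T,\qquad\mathbb E\overline{y^+}\le\bar q+C\sqrt T.\tag{4}$$
Put $T'=T-\sqrt T/2$. A server cannot complete more than $q_i+A_i$ jobs, so
$$D_i(T')-(A_i-\alpha_i)>T+y_i\quad\Longrightarrow\quad U_i\ge\sqrt T/2.\tag{5}$$

(i) By (4), the expected fraction of servers with $y_i\le x':=Cx$ is at least $1/2$. We bound the probability of $E=\{D_i(T')>T+x'\}$ from below.

Let $\mathbb P'$ be the law under which the phase process runs faster by a factor $1+w$, where $w=Lx'/T$ and $L$ is a large constant. We have
$$T+(L-1)x'/2\le(1+w)T'\le(L+1)x'^2 .$$
By (E3) and Chebyshev's inequality, $\mathbb P'(E)\ge1/2$ when $L$ is large enough. The relative entropy of $\mathbb P'$ with respect to $\mathbb P$ on $[0,T']$ satisfies
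$$H\le\Delta T\big((1+w)\log(1+w)-w\big)\le Cx\log(1+x/T).$$
The entropy inequality gives $\mathbb P(E)\ge\exp(-(H+\log2)/\mathbb P'(E))\ge e^{-2H}/4$. Now apply (5). Constant factors are absorbed in the exponent because $x\log(1+x/T)\ge\log2$.

(ii) Note that $\sqrt T=o(\psi)$ and $\psi=o(T)$. By (4), the expected fraction of servers with $y_i\le\gamma\psi$ is at least $1-\gamma-o(1)$. In the uncoordinated case, all but a fraction $o(1)$ of the servers also satisfy $q_i+|y_i|\le\sqrt{\psi T}$, and hence $\alpha_i=(1+o(1))T$.

For these servers, (3) shows that $\Xi=D_i(T')-T'-(A_i-\alpha_i)$ satisfies
$$\ell^{-1}\log\mathbb Ee^{z\ell\,\Xi/\psi}\to z^2/2\qquad\text{for every }z\in\mathbb R.$$
By the Gärtner–Ellis theorem [22], $\Xi/\psi$ obeys a large deviation principle with speed $\ell$ and rate function $u^2/2$. This holds along every sequence of initial phases and admissible $\alpha_i$, so the estimate is uniform. The event in (5) therefore has probability at least $\exp(-(\gamma^2+o(1))\ell/2)$ when $y_i\le\gamma\psi$. ∎

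### 4.2 Proofs of the Lower Bounds

We may assume $R<\infty$. Let $\omega(x)$ be the upper limit of the expected fraction of periods that start with $\bar q\le x$. By Lemma 4, the long-run average of $\mathbb E\bar U$ is $\delta T=\sqrt Te^{(1-\ell)/2}$.

*Proof of Theorem 1(i).* We already know that $R\ge c\Pi$. Let $\ell_0$ be a large constant, and suppose first that $\ell\ge\ell_0$. The definition of $\Psi$ gives
$$\Psi\ge\tfrac12\sqrt{T\ell},\qquad \Psi\log(1+\Psi/T)\le\ell.$$
Take $x=c_1\Psi$, with $c_1$ so small that the exponent in Lemma 5(i) is at least $-\ell/4$. For large $\ell_0$ we have $x\ge\sqrt T$, and so $\omega(x)\le e^{1/2-\ell/4}\le1/2$. Since $\mathbb E\bar Z$ decreases at rate at most $\delta$, and $\delta T\le\sqrt T$,
$$\lambda R\ge x/2-\delta T-2\Delta\ge x/4 .$$

Now suppose $\ell<\ell_0$, that is, $T>T_0:=e^{1-\ell_0}\delta^{-2}$. We always have $\Psi\le2/\delta$, so it suffices to show $R\ge c/\delta$. If $T_0<2$, this follows from $R\ge1$. Otherwise choose an integer $j$ with $T/j\in[T_0/2,T_0]$. The scheme is also $(T/j)$-stale, and the first case gives $R\ge c\sqrt{T/j}\ge c/\delta$. ∎

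*Proof of Theorem 2(i) and (ii).* Lemma 5(ii) gives $\omega(\gamma^2\psi)\to0$. Consider a period with $\bar q>\gamma^2\psi$. At time $s$ into the period, $\bar W$ is at least its initial value, plus the arriving work per server, minus $s$. This lower bound has conditional mean at least $\bar q-\Delta-\delta T$ and conditional variance at most $C(\bar q+T)$. By Chebyshev's inequality, it exceeds $\gamma^3\psi$ with probability $1-o(1)$.

Lemma 4(ii) with $M=\gamma^3\psi$ now gives $R\ge(1-o(1))(\Pi+\gamma^3\psi)$. Let $\gamma\uparrow1$. ∎

## 5 Drift Analysis of the Po$d$-$\beta$ Scheme

### 5.1 Moment Bounds

Let $\beta>0$ and allow adversarial reports. Define
$$X_i=Z_i-\bar Z,\qquad m=\overline{|X|},\qquad g_i(t)=\Delta+\sup_{t-T\le u\le t}|Z_i(u)-Z_i(t)|.$$
Every report for server $i$ lies within $g_i$ of $Z_i$.

Let $b_i/n$ be the probability, given the past, that a job which compares its samples selects server $i$. Then $0\le b_i\le d$ and $\bar b=1$, and the arrival rate is $a_i=\lambda(1-\beta+\beta b_i)$. Put $B_i=4d(m+\bar g)+g_i$.

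**Lemma 6.** *We have $\overline{bX}\le-m/2+2d\bar g$. If $X_i>B_i$, then $b_i\le1/4$. If $X_i<-B_i$, then $b_i\ge3d/4$.*

*Proof.* Let $J$ be the selected server and $j,k$ the first two samples. Then $X_J\le\min(X_j,X_k)+g_j+g_k+g_J$. Averaging over the sample, Jensen's inequality gives $\mathbb E\min(X_j,X_k)=-\frac12\mathbb E|X_j-X_k|\le-m/2$. Also $\mathbb Eg_J\le d\bar g$. This proves the first claim.

Call $j$ typical if $|X_j|+g_j\le4d(m+\bar g)$. At most a fraction $1/(4d)$ of the servers are atypical. If $X_i>B_i$, then $i$ loses to every typical server, so $b_i\le d(4d)^{1-d}\le1/4$. If $X_i<-B_i$, then $i$ is atypical and beats every typical server, so $b_i\ge d(1-\frac1{4d})^{d-1}\ge3d/4$. ∎

Fix a horizon $t$ and a real $p\ge2$. In this section we write $\langle\cdot\rangle=\langle\cdot\rangle_t$ and $\|y\|=\langle\overline{|y|^p}\rangle^{1/p}$. All such norms are finite on a finite horizon. If a function $V$ of polynomial growth is minimal at the empty state, then $\langle\mathcal LV\rangle\ge0$.

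The first inequality bounds the high moments of the imbalance in terms of the mean imbalance $m$.

**Lemma 7.** $\ \|X\|+\big(\langle I\bar Z^p\rangle/\beta\big)^{1/p}\le Cd^2\big(\|m\|+\|g\|+p/\beta\big)$.

*Proof.* Let $V=\overline{|X|^{p+1}}/(p+1)$ and $f(y)=\operatorname{sgn}(y)|y|^p$. A jump $h$ of $Z_j$ changes $X_j$ by $h(1-1/n)$ and every other coordinate by $-h/n$. Each $Z_j$ jumps at rate at most $Cd$, and an idle server has $X_j=-\bar Z$. Taylor's formula and (2) give
$$\mathcal LV\le\overline{(a-\lambda)f(X)}-I\big(\bar Z^p+\overline{f(X)}\big)+Cdp\,\overline{(|X|+\Delta)^{p-1}} .$$
We bound the three terms in turn.

By Lemma 6 and $|a_i-\lambda|\le\beta d$,
$$(a_i-\lambda)f(X_i)\le-\tfrac\beta4|X_i|^p+2\beta dB_i^p .$$

For $y\ge0$ we have $1+f(y-1)\ge y/2$, as one checks on $[0,1]$, $[1,2]$ and $[2,\infty)$. Taking $y=Z_j/\bar Z$ and averaging over $j$ gives $\bar Z^p+\overline{f(X)}\ge\bar Z^p/2$.

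Finally, if $x_0=C'dp/\beta$ with $C'$ large, then $Cdp(|y|+\Delta)^{p-1}\le\frac\beta8\max(|y|,x_0)^p$ for all $y$.

The inequality $\langle\mathcal LV\rangle\ge0$ now yields
$$\tfrac12\langle I\bar Z^p\rangle+\tfrac\beta8\|X\|^p\le2\beta d\|B\|^p+\tfrac\beta8x_0^p .$$
Take $p$-th roots and use $\|\bar g\|\le\|g\|$. ∎

The second inequality goes in the reverse direction. It bounds $\|m\|$ by only the square root of $\|X\|$, so the two can be combined.

**Lemma 8.** *With $s=\Delta(1+2p/\sqrt n)$, we have $\|m\|^2\le Cd\,(\|\bar g\|+s/\beta)(\|X\|+s)$.*

*Proof.* Let $Y=\overline{X^2}+s^2$ and $k=(p+1)/2$. A jump $h$ of $Z_j$ changes $Y$ by $(2hX_j+h^2(1-1/n))/n$. Since $|X_j|\le\sqrt n\,Y/(2s)$, this change is at most $Y/p$ in absolute value. The squared changes, weighted by their rates, sum to at most $CdY/n$.

Idle servers have $X_j\le0$, and the total jump rate is at most $Cn$. Lemma 6 therefore gives
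$$\mathcal LY\le2\lambda\beta\,\overline{bX}+C\le-\tfrac\beta2m+4\beta d\bar g+C .$$
For $|u|\le1/p$ we have $(1+u)^k\le1+ku+kpu^2$. Hence
$$\mathcal LY^k\le kY^{k-1}(\mathcal LY+Cdp/n)\le\tfrac{k\beta}2Y^{k-1}(\varepsilon/2-m),$$
where $\varepsilon=Cd(\bar g+s/\beta)\ge s$.

It follows that $\langle Y^{k-1}m\rangle\le\frac12\langle Y^{k-1}\varepsilon\rangle$. Using $\varepsilon\le m+\varepsilon\mathbf 1\{m<\varepsilon\}$ and $Y\ge m^2$, we obtain
$$\langle m^p\rangle\le\langle Y^{k-1}m\rangle\le\langle Y^{k-1}\varepsilon\mathbf 1\{m<\varepsilon\}\rangle .$$

Put $z_i=|X_i|+s$. By Hölder's inequality, $Y^{p-1}\le(\overline{z^2})^{p-1}\le\bar z^{\,p-2}\,\overline{z^p}$. On the event $m<\varepsilon$ we have $\bar z\le2\varepsilon$, so $Y^{k-1}\varepsilon\le(2\varepsilon)^{p/2}(\overline{z^p})^{1/2}$. The Cauchy–Schwarz inequality now gives $\|m\|^2\le2\|\varepsilon\|\|z\|$. ∎

Put $r=\|g\|+p/\beta$ and $\nu=\|X\|+s$. Since $s\le Cp$, the two lemmas give $\nu\le Cd^2(\sqrt{dr\nu}+r)$. Solving for $\nu$ and substituting back, we get
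$$\|X\|+s\le Cd^5r,\qquad\langle I\bar Z^p\rangle\le\beta\,(Cd^5r)^p.\tag{6}$$

### 5.2 Proof of Theorem 3

(i) By (2), $Z_i$ is the reflection of $\int(a_i-1)$ plus a martingale whose jump rate is at most $Cd$. Since $|a_i-1|\le\beta d+\delta\le2\beta d$, facts (E2) and (E4) give
$$r\le C(\beta dT+\sqrt{pdT}+p/\beta)\le Cd(\beta T+p/\beta).$$
By Hölder's inequality,
$$\langle I\bar Z\rangle\le\langle I\rangle^{1-1/p}\langle I\bar Z^p\rangle^{1/p}.\tag{7}$$
By (6), the right side is bounded uniformly in $t$. Lemma 4(i) then shows that $R<\infty$, and hence $\langle I\rangle\to\delta$. A second use of Lemma 4(i) gives
$$R\le\Pi+C(\beta/\delta)^{1/p}d^6(\beta T+p/\beta).$$
Take $p=2\log(e\beta/\delta)$.

(ii) We know that $R\ge c\Pi$. In a given period, order the servers by posted length and then by index. Consider the first $\lfloor n/2\rfloor$ of them, which form a fraction $u\in[1/3,1/2]$. A job joins this set with probability at least $u(1+\beta/2)$. Throughout the period, the contribution of the set to $\bar Z$ therefore has drift at least $u(\lambda\beta/2-\delta)\ge\beta/24$. This gives $R\ge c\beta T$.

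For the last term, consider $e^{-\theta Z_i}$ with $\theta=4\Delta\beta d$. Arrivals contribute at least $-\theta(1+\beta d)e^{-\theta Z_i}$ to its drift. At a busy server, the service jumps have total rate at most $\Delta$ and total drift $-1$. By Jensen's inequality, they contribute at least
$$\Delta(e^{\theta/\Delta}-1)e^{-\theta Z_i}\ge\theta(1+2\beta d)e^{-\theta Z_i}.$$
Therefore
$$\mathcal Le^{-\theta Z_i}\ge\theta\big(\beta d\,e^{-\theta Z_i}-(1+2\beta d)\mathbf 1\{Z_i=0\}\big).$$
Averaging over servers and time gives $\limsup_t\langle\overline{e^{-\theta Z}}\rangle_t\le5\delta/(2\beta)$. By Jensen's inequality, $\liminf_t\langle\bar Z\rangle_t\ge\theta^{-1}\log(2\beta/(5\delta))$. Since $\beta\ge4\delta$, this proves the claim. ∎

### 5.3 Proof of Theorem 1(ii)

If $T\ge\delta^{-2}$, random dispatching has $R=1+\lambda(1+\sigma^2)/(2\delta)$ by the Pollaczek–Khinchine formula.

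If $\ell\le T\le\delta^{-2}$, then $\beta=\sqrt{\ell/T}$ lies in $[\delta,1]$ and satisfies $\log(e\beta/\delta)\le\ell$. Theorem 3(i) with $d=2$ gives $R\le\Pi+C\sqrt{T\ell}$.

Now let $1\le T\le\ell$ and $\beta=1$. Here $\log(e/\delta)\le2\ell$, so Po2 has $R\le\Pi+C\ell$. This is enough if $\ell/T$ is below a fixed large constant. It is also enough if $n\le\ell^2$, since then $\Pi\ge e^{(\ell-1)/2}/(2\ell^2)\ge c\ell$.

In the remaining case take $p=2\ell$ and $d=\lfloor(\ell/T)^{1/10}\rfloor$, which we may assume is large. Then $s\le C$. In a time $T$, the number of jumps of $Z_i$ has compensator at most $CdT$, and the number of jumps of all coordinates has compensator at most $CnT$. By (E1),
$$\|g\|\le C\ell/\log d,\qquad\|\bar g\|\le CT .$$
Thus $r\le C\ell$, and Lemma 8 together with (6) gives $\|m\|\le Cd^3\sqrt{T\ell}$. Since $T\le\sqrt{T\ell}\le\ell/d^5$, we conclude that $\|B\|\le C\ell/\log d$.

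Fix $i$, and let $y=-X_i$ and $V=(y^+)^{p+1}/(p+1)$. Upward jumps of $y$ have size at most $\Delta$, and their sizes weighted by their rates sum to at most $C$. An arrival at server $i$ lowers $y$ by at least $1/(2\Delta)$. Hence
$$\mathcal LV\le C(y^++\Delta)^p-c\,a_i\big((y-1)^+\big)^p .$$
If $y>B_i$, then $a_i\ge3d/8$ by Lemma 6. If $y\ge y_0:=Cp/\log d$, then $(y+\Delta)^p\le\sqrt d\,(y-1)^p$. Since $d$ is large, it follows that in every state
$$\mathcal LV\le-(y^++\Delta)^p+C(B_i+y_0+\Delta)^p .$$

Averaging gives $\|X^-\|\le C\ell/\log d$. Finally, $I\bar Z^p\le\overline{(X^-)^p}$ and $\delta^{-1/p}\le e$. As before, (7) and Lemma 4 give $R\le\Pi+C\ell/\log d\le\Pi+C\Psi$. ∎

## 6 Analysis of the Po2-Lin Scheme

In this section we prove Theorem 2(iii). Set $p=\ell$. In both information models, $p/\tau\to0$ and $T/\tau\le\sqrt\ell$.

For a random vector $y$ attached to each slot, we now write $\|y\|=\sup(\mathbb E\overline{|y|^p})^{1/p}$. The supremum is over slots, omitting the finitely many initial slots where $y$ is undefined. We call $y$ *negligible* if $\|y\|=o(\psi+\Pi)$.

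The numbers $\delta T$, $\sqrt T$ and $p$ are $o(\psi)$. The number $\sqrt{pT/n}$ is also negligible. Indeed, it is at most $\sqrt T$ if $n\ge\ell$, while for $n<\ell$ we have $\Pi\ge\sqrt Te^{(\ell-1)/2}/(2\ell)\gg\psi$.

### 6.1 Noise Estimates

A *window* is a single slot or, under constant delay, a run of at most $K+1$ consecutive slots. The rates $a_i$ in a window are determined by the history at its start.

Measure time from the start of a window of length $h$. Let $A_i(s)$ and $U_i(s)$ be the cumulative arrivals and idle time of server $i$, and put
$$\xi_i^A(s)=A_i(s)-\int_0^sa_i,\qquad\xi_i^D(s)=D_i(s)-s,\qquad\zeta_i=\sup_{s\le h}|\xi_i^A(s)|+\sup_{s\le h}|\xi_i^D(s)| .$$
Then
$$Q_i(s)=Q_i(0)+\int_0^s(a_i-1)+\xi_i^A(s)-\xi_i^D(s-U_i(s))+U_i(s).\tag{8}$$
Thus $Q_i$ is the reflection of the fluid input path plus a perturbation bounded by $\zeta_i$, and (E4) applies.

Given the past, the following bounds hold, the first of them for a single slot and $0<\theta\le1$:
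$$\mathbb Ee^{\theta\zeta_i}\le Ce^{C\theta^2\tau},\qquad\|\zeta\|\le C\sqrt{ph},\qquad\|\bar\zeta\|\le C\sqrt{h(1+p/n)} .\tag{9}$$

In the uncoordinated version, the first two follow from (E2) and (E3). The $\zeta_i$ are conditionally independent, so the third follows by applying (E1) to $n\bar\zeta$ with $\theta=\sqrt{(1+p/n)/h}$.

In the coordinated version, the same argument covers the service noise. The process $\xi_i^A$ is within $h/\tau$ of a compensated Poisson integral with jump rate $n\lambda$ and jumps at most $2/n$. Applying (E2) to $n$ times this integral gives the exponential bound, and also
$$\big\|\sup|\xi^A|\big\|\le h/\tau+C\sqrt{ph/n}.\tag{10}$$
Since $h/\tau\le C\sqrt h$, this proves (9). In particular, $\bar\zeta$ is always negligible.

### 6.2 Balance of the Estimates

For a slot with estimates $q$, define
$$x_i=q_i-\bar q,\qquad\rho_i=q_i+(a_i-1)\tau-\bar q .$$
Thus $x$ is the estimated imbalance at the start of the slot, and $\rho$ is what would remain at its end in the absence of noise and idling.

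**Lemma 9.** *We have $\|\rho\|\le2\delta\tau+Cp$ and $\|x\|\le C\sqrt{p\tau}$. In particular, $\rho$ is negligible.*

*Proof.* Let $q'$ be the estimates for the next slot. Let $\zeta$ belong to the slot whose outcome is newly observed when $q'$ is formed. This is the current slot under periodic updates, and the slot $T$ time units earlier under constant delay. In either case, $q$ and $\rho$ are determined by the history at the start of that slot. A fluid queue is $1$-Lipschitz in its initial content, so (8) and (E4) give
$$|q_i'-(\bar q+\rho_i)^+|\le2\zeta_i .\tag{11}$$

Let $\Gamma(y)=n^{-2}\sum_{i,j}e^{\theta|y_i-y_j|}$. For $q_i\ge q_j$, formula (1) gives
$$\rho_i-\rho_j=q_i-q_j-\frac\lambda n\sum_k\operatorname{length}\big([q_j,q_i]\cap[q_k-\tau,q_k+\tau]\big)\in[0,q_i-q_j].$$
Suppose $q_i-q_j\ge\tau/2$. Each $q_k$ in $[q_j-\tau/2,q_i+\tau/2]$ contributes a length of at least $\tau/2$. If at least half of the $q_k$ lie in this interval, then $\rho_i-\rho_j\le q_i-q_j-\tau/8$. Otherwise at least half lie outside it, and
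$$e^{\theta(q_i-q_j)}\le\frac{2e^{-\theta\tau/2}}n\sum_k\big(e^{\theta|q_k-q_i|}+e^{\theta|q_k-q_j|}\big).$$
Averaging over all pairs, we obtain
$$\Gamma(\rho)\le e^{\theta\tau/2}+5e^{-\theta\tau/8}\Gamma(q).$$

For $\theta\le1/4$, the bounds (9) and (11) and the Cauchy–Schwarz inequality give $\mathbb E\Gamma(q')\le Ce^{C\theta^2\tau}\mathbb E\Gamma(\rho)$. Fix a constant $\theta$ so small that $Ce^{C\theta^2\tau}\le e^{\theta\tau/16}$ for large $\tau$. Then, for large $\tau$,
$$\mathbb E\Gamma(q')\le e^{9\theta\tau/16}+\tfrac12\mathbb E\Gamma(q).$$
Initially $\Gamma(q)=1$, so $\mathbb E\Gamma(q)\le e^{\theta\tau}$ in every slot. By (E1), the variable $(|q_i-q_j|-\tau)^+$ has $L^p$ norm at most $Cp$ for a uniformly random pair $i,j$. By (1),
$$|\rho_i|\le2\delta\tau+\frac1n\sum_j(|q_i-q_j|-\tau)^+,$$
and the first claim follows.

For the second claim, (11) and $\bar q\ge0$ give $|q_i'-\bar q|\le|\rho_i|+2\zeta_i$. Hence $\|x\|\le2\|\rho\|+4\|\zeta\|\le C\sqrt{p\tau}$. ∎

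### 6.3 The Backlog When a Server Idles

Fix a slot, and let $U_i$ be the idle time of server $i$ in it. We define a variable $G_i$ that measures the noise to which the scheme cannot react.

Under periodic updates, let $\xi_i=\xi_i^A-\xi_i^D$, mark quantities of the previous slot by $\circ$, and put
$$G_i=\sup_{s\le T}\big|(1-s/T)\,\xi_i^\circ(T)+\xi_i(s)\big| .$$
Under constant delay, use the window of length $T+\tau$ that ends with the current slot, and put
$$G_i=\sup_{s_1,\dots,s_4\le T+\tau}\big|\xi_i^A(s_1)-\xi_i^A(s_2)+\xi_i^D(s_3)-\xi_i^D(s_4)\big| .$$

**Lemma 10.** *We have $\|U\|\le C\sqrt{pT}$. Moreover, there are variables $H_i\ge0$ with $H-G$ negligible such that, whenever $U_i>0$, we have $\bar Z\le H_i$ throughout the slot.*

*Proof.* At time $s=u\tau$ into the slot, the unreflected fluid path is
$$y_i(s)=q_i+(a_i-1)s=\bar q+(1-u)x_i+u\rho_i\ge-|\rho_i| .$$
By (8) and (E4), $U_i\le|\rho_i|+2\zeta_i$. Here $\zeta$ belongs to the current slot under periodic updates, and to the window above under constant delay. This proves the bound on $\|U\|$.

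*Periodic updates.* Averaging (8) gives $\bar Q(s)\le\bar q+\eta$, where $\eta=\overline{|\rho|}+3\bar\zeta$ is negligible. Since $D_i$ is nondecreasing, we also have $Q_i(s)\ge y_i(s)+\xi_i(s)$. At the end of the previous slot, these two inequalities give
$$x_i\ge\xi_i^\circ(T)-|\rho_i^\circ|-\eta^\circ .$$
If $Q_i(s)=0$ for some $s$, then $y_i(s)+\xi_i(s)\le0$, and therefore $\bar q\le G_i+|\rho_i|+|\rho_i^\circ|+\eta^\circ$. We may take
$$H_i=G_i+|\rho_i|+|\rho_i^\circ|+\eta^\circ+\eta+\Delta.$$

*Constant delay.* During the current slot, the fluid queue started at the beginning of the window equals $y_i^+$. By (8) and (E4), it differs from $Q_i$ by at most $G_i$. Hence $|Q_i-\bar q|\le G_i+w_i$ throughout the slot, where $w_i=|x_i|+|\rho_i|$. If server $i$ idles, then $\bar q\le G_i+w_i$. We may therefore take
$$H_i=G_i+w_i+\bar G+\bar w+\Delta.$$
The vector $w$ is negligible by Lemma 9, because $\tau=o(T)$. So is $\bar G\le2\bar\zeta$. ∎

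**Lemma 11.** $\ \|G\|\le\psi/\sqrt e+o(\psi+\Pi)$.

*Proof.* In the coordinated version, the arrival noise is negligible by (10), and we delete it from $G$.

In the uncoordinated version, split the arrivals to server $i$ into Poisson streams of rates $\min(a_i,1)$ and $(a_i-1)^+$. Since $(a_i-1)\tau=\rho_i-x_i$, the conditional mean $\mu_i$ of the second stream over a window satisfies $\|\mu\|\le CT\sqrt{p/\tau}=o(T)$. By (E2), its noise has norm at most $C(\sqrt{p\|\mu\|}+p)=o(\psi)$. We delete this noise, so that the remaining arrival rates are at most $1$.

Fix the time arguments in the definition of $G_i$, and let $\Xi$ be the expression inside the absolute value. Take $\theta=\sqrt{p/(vT)}$, which tends to $0$. By (3) and the Poisson moment generating function,
$$\log\mathbb Ee^{\pm\theta\Xi}\le(1+o(1))\,vT\theta^2/2+C=(1+o(1))\,p/2 .$$
Under periodic updates, this follows by conditioning on the previous slot and using $(1-u)^2+u\le1$ for $u\in[0,1]$. Under constant delay, it follows from $T+\tau=(1+o(1))T$. Since $|\Xi|^p\le(p/(e\theta))^p(e^{\theta\Xi}+e^{-\theta\Xi})$, we get
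$$(\mathbb E|\Xi|^p)^{1/p}\le(1+o(1))\sqrt{vTp/e}=(1+o(1))\,\psi/\sqrt e .$$

Now divide the time range into $\lceil p\rceil$ equal cells. Taking the maximum over grid values of the time arguments costs a factor of at most $(p+2)^{4/p}$, which tends to $1$. By (E2) and (E3), the largest oscillation of the noise within a cell has $L^p$ norm at most $\lceil p\rceil^{1/p}C(\sqrt T+p)=o(\psi)$. Under periodic updates, rounding to the grid also changes the term containing $\xi_i^\circ(T)$ by at most $|\xi_i^\circ(T)|/p$, which is negligible. ∎

### 6.4 Proof of Theorem 2(iii)

By Lemma 10, the integral of $I\bar Z$ over a slot is at most $\overline{UH}$. By Hölder's inequality,
$$\mathbb E\,\overline{UH}\le(\mathbb E\bar U)^{1-\frac1{p-1}}\,\|U\|^{\frac1{p-1}}\,\|H\| .$$
This is bounded uniformly over slots, so $R<\infty$ by Lemma 4(i). The long-run average of $\mathbb E\bar U$ is then $\delta\tau$. Averaging over slots and using concavity, we obtain
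$$\limsup_{t\to\infty}\frac{\langle I\bar Z\rangle_t}\delta\le\Big(\frac{\|U\|}{\delta\tau}\Big)^{\frac1{p-1}}\|H\| .$$

We have $\|U\|/(\delta\tau)\le C\ell e^{\ell/2}$ and $p=\ell$, so the first factor is at most $\sqrt e+o(1)$. By Lemmas 10 and 11, the second is at most $\psi/\sqrt e+o(\psi+\Pi)$. Since $\lambda\to1$, Lemma 4(i) gives $R\le(1+o(1))(\Pi+\psi)$. ∎

## 7 Conclusion and Future Directions

We determined the best mean response time achievable with load information of age $T\ge1$ up to a constant factor, and found its exact asymptotics when $1\ll\ell\ll T$. In that range, two choices with deliberate comparison errors are optimal. Error-free comparisons of periodically updated queue lengths incur a cost linear in $T$.

Several questions remain. We have not found the leading constant when $T=O(\ell)$ or when $\delta^2T$ stays away from zero, nor the optimal order as $T\to0$. Our lower bound of order $T$ for Po$d$ is proved for periodic updates with ties broken by index, and its analogue under constant delay is open. It would also be interesting to treat heavy-tailed job sizes and reports whose ages are random and unbounded.
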